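\documentclass[12pt]{elsarticle}

\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}
\newproof{poThmOne}{Proof of Theorem \ref{T:sphere}}
\newproof{poThmTwo}{Proof of Theorem \ref{T:domain}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
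\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\sap}{\sigma_{\mathrm{ap}}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}

\begin{frontmatter}

\title{Triangular extensions of $m$-isometric tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $m$-isometric tuple, on a Hilbert space of any dimension, is the restriction of a commuting block triangular tuple $\bfU+\bfN$ in which $\bfU$ is a spherical unitary and $\bfN$ is nilpotent. The same conclusion, with a normal diagonal, holds when the ball is replaced by a strictly pseudoconvex domain with a polynomial defining function, for hereditary roots whose spectrum lies in the closure of the domain.
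\end{abstract}

\begin{keyword}
$m$-isometry \sep commuting tuple \sep hereditary root \sep triangular extension
\MSC[2020] 47A13 \sep 47A20 \sep 32T15
\end{keyword}

\end{frontmatter}

\section{Introduction}

A commuting tuple $\bfT=[T_1,\ldots,T_d]$ of bounded operators on a complex Hilbert space $\calH\neq\{0\}$ is \emph{$m$-isometric} if
\begin{equation}\label{E:miso}
\sum_{k=0}^{m}(-1)^{m-k}\binom{m}{k}\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,\bfT^{*\alpha}\bfT^{\alpha}=0.
\end{equation}
For $d=1$ this class goes back to Agler \cite{Agler90} and was developed by Agler and Stankus \cite{AS}. The definition for tuples is due to Gleason and Richter \cite{GR}, whose main example is the $d$-shift on the Drury--Arveson space. For a polynomial $f(\bfx,\bfy)=\sum c_{\alpha,\beta}\bfx^\alpha\bfy^\beta$, put $f(\bfT)=\sum c_{\alpha,\beta}\bfT^{*\alpha}\bfT^\beta$, and call $\bfT$ a \emph{hereditary root} of $f$ if $f(\bfT)=0$. With the notation $\bfx\cdot\bfy=\sum x_jy_j$, equation \eqref{E:miso} says that $\bfT$ is a hereditary root of $(\bfx\cdot\bfy-1)^m$.

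The algebraic members of this class are well understood. Agler, Helton and Stankus \cite{AHS} proved that an $m$-isometric matrix is a unitary plus a commuting nilpotent. Le \cite{Le} proved that an $m$-isometric tuple of algebraic operators is a spherical isometry $\bfS$ plus a commuting nilpotent tuple. He showed more generally that the semisimple part $\bfS$ of a tuple $\bfT$ of commuting algebraic operators is a root of $f$ whenever $\bfT$ is a root of a power of $f$.

These results rest on generalized eigenvectors, and they fail for general operators. The Dirichlet shift $T$ is a $2$-isometry with $\|T^k1\|^2=k+1$. It is not even the restriction of a unitary plus a commuting nilpotent, because for such an operator $J$ the quantity $\|J^kh\|^2$ is a polynomial in $k$ that is non-negative on all the integers. One must therefore pass to a larger space and allow the two summands not to commute.

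The published extension theorems that we know of concern small orders. Athavale \cite{Ath} proved that a spherical isometry extends to a \emph{spherical unitary}, that is, a commuting tuple of normal operators with $\sum U_j^*U_j=I$. Agler and Stankus \cite{AS} extended every single $2$-isometry to a Brownian unitary, which is a triangular $2\times2$ operator matrix with an isometry and a unitary on the diagonal. Richter and Sundberg \cite{RS} announced a model for $2$-isometric tuples of finite defect. Helton \cite{Helton} and Agler \cite{Agler80} proved that $3$-symmetric operators extend to Jordan operators, and McCullough and Russo \cite{MR} determined which $3$-isometries do. Ball and Helton \cite{BH} conjectured a version of the Helton--Agler theorem for tuples. Russo \cite{Russo} disproved its $3$-isometric analogue, using a positive matrix polynomial in two variables that is not a square. This leads to the following question.

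\begin{question}
Is every $m$-isometric tuple the restriction of a commuting tuple that is the sum of a spherical unitary and a nilpotent tuple?
\end{question}

We show that the answer is yes for all $m$ and $d$. Let $E\subset\C^d$ be compact. A commuting tuple $\bfJ$ on $\calK_1\oplus\cdots\oplus\calK_L$ is \emph{triangular over $E$}, of \emph{length} $L$, if each $J_j$ is block upper triangular and the block diagonal part $\bfU$ of $\bfJ$ is a commuting tuple of normal operators with joint spectrum in $E$. Then $\bfJ=\bfU+\bfN$, and every product of $L$ entries of $\bfN$ is zero. The entries of $\bfN$ need not commute with $\bfU$ or with each other. We write $\sigma$ for the Taylor spectrum and $\sap$ for the joint approximate point spectrum.

\begin{theorem}\label{T:sphere}
Every $m$-isometric $d$-tuple $\bfT$ is the restriction to an invariant subspace of a triangular tuple $\bfU+\bfN$, where $\bfU$ is a spherical unitary with $\sigma(\bfU)=\sap(\bfT)$. The length is bounded in terms of $m$ and $d$ only.
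\end{theorem}

The proof also gives triangular extensions for all commuting tuples of $m$-isometries and of $m$-symmetric operators (Example \ref{Ex:toral}). Thus the extension problem of Ball and Helton has a positive solution in every order once Jordan tuples are replaced by triangular ones.

Le's theorem applies to every polynomial, which suggests a second question.

\begin{question}
For which other polynomials do hereditary roots have triangular extensions?
\end{question}

Some restriction is necessary, as Example \ref{Ex:hyperboloid} shows. Putinar and Scheiderer \cite{PS14} proved subnormality for the roots of ideals with the Quillen property, which is a Positivstellensatz for sums of Hermitian squares. They also showed that the boundary of a strictly pseudoconvex domain may lack this property \cite{PS10}. For triangular extensions, strict pseudoconvexity is enough.

\begin{theorem}\label{T:domain}
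Let $\Omega\subset\C^d$ be a bounded strictly pseudoconvex domain. Let $p$ be a polynomial such that $p(\bar z,z)$ is real, is negative on $\Omega$, and vanishes with non-zero gradient on $\partial\Omega$. Suppose that $\bfT$ is a hereditary root of $p^m$ and that $\sigma(\bfT)\subseteq\overline\Omega$. Then $\bfT$ is the restriction of a triangular tuple $\bfU+\bfN$ with $\sigma(\bfU)=\sap(\bfT)\subseteq\partial\Omega$. The length is bounded in terms of $m$ and $d$ only.
\end{theorem}

The idea is to encode the whole tuple in a family of norms that depends polynomially on \emph{one} parameter. Only a polynomial in one variable then has to be factored, so the obstruction found by Russo does not arise. Section \ref{S:tri} shows that such a family produces a triangular tuple. Section \ref{S:her} constructs the family and proves Theorem \ref{T:sphere}, and Section \ref{S:psc} proves Theorem \ref{T:domain}. The use of Fej\'er--Riesz factorization in extension problems is familiar from the work on Jordan operators; see \cite{MR}. The Gaussian kernel of Section \ref{S:her} comes from the Fock space calculus behind Quillen's theorem \cite{Quillen}.

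\section{Triangular tuples and polynomial norms}\label{S:tri}

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the vectors and real or complex parameters involved, and $a\asymp b$ if $a\lesssim b\lesssim a$. We first observe that extensions need only be constructed up to similarity.

\begin{lemma}\label{L:similar}
Let $\bfJ$ be triangular over $E$, of length $L$. If $V$ is bounded, is bounded below, and satisfies $VT_j=J_jV$ for all $j$, then $\bfT$ is the restriction of a tuple that is triangular over $E$, of length $L+1$.
\end{lemma}

\begin{proof}
We may assume $\|V\|\le1$. Choose a bounded $Y$ with $YV=(I-V^*V)^{1/2}$ and a point $\lambda\in E$. The operators
\[
\begin{pmatrix}\lambda_jI&YJ_j-\lambda_jY\\0&J_j\end{pmatrix}
=\begin{pmatrix}I&Y\\0&I\end{pmatrix}
\begin{pmatrix}\lambda_jI&0\\0&J_j\end{pmatrix}
\begin{pmatrix}I&-Y\\0&I\end{pmatrix}
\]
form a triangular tuple, and the isometry $h\mapsto(YVh,Vh)$ intertwines $\bfT$ with it.
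\end{proof}

The rest of this section concerns $n$-tuples with real spectrum. A commuting $n$-tuple $\bfX$ of bounded operators on a Banach space is \emph{tempered} if, for some $a$, we have $\|e^{i\xi\cdot\bfX}\|\lesssim(1+|\xi|)^a$ for $\xi\in\R^n$. For a test function $f(u)=\int\hat f(\xi)e^{i\xi\cdot u}\,d\xi$, put $f(\bfX)=\int\hat f(\xi)e^{i\xi\cdot\bfX}\,d\xi$. This operator-valued distribution is multiplicative, and it has compact support by the Paley--Wiener--Schwartz theorem. For $r>a+n$ it therefore extends to a homomorphism on $C^r(\R^n)$, which sends $u_j$ to $X_j$. Closed subspaces invariant under $\bfX$ are invariant under every $f(\bfX)$. A triangular tuple of length $L$ over a subset of $\R^n$ is tempered with $a=L-1$, because the Dyson series of $e^{i\xi\cdot(\bfU+\bfN)}$ has only $L$ non-zero terms.

Fix a commuting $n$-tuple $\bfX$ on a Hilbert space $\calF$ and a non-empty compact set $E\subset\R^n$. A bounded operator $Y:\calF\to\calM$ is \emph{admissible} if $YX_j=J_jY$ for all $j$, for some tuple $\bfJ$ on $\calM$ that is triangular over $E$. Its length is that of $\bfJ$, and we allow $\calM=\{0\}$. Given a commuting self-adjoint $n$-tuple $\bfS$ on $\calK$ and a bounded $V:\calF\to\calK$, we put
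\[
\delta_jV=VX_j-S_jV.
\]
The maps $\delta_j$ commute.

The next lemma adds one layer to a triangular tuple. The difficulty is that the obvious off-diagonal entries satisfy the required commutation relations only on the range of $Y$. We overcome it by passing to commutators of high order.

\begin{lemma}\label{L:step}
Let $Y$ be admissible and $\sigma(\bfS)\subseteq E$. Suppose that $\|(\delta_jV)F\|\lesssim\|YF\|$ for all $j$. Then there is an admissible $Y'$ with $\|Y'F\|\asymp\|VF\|+\|YF\|$. Its length depends only on $n$ and the length of $Y$.
\end{lemma}

\begin{proof}
Write $\delta_jV=R_jY$ with $R_j\in\calB(\calM,\calK)$. On the Banach space $\calB(\calM,\calK)$ define $\Gamma_jR=RJ_j-S_jR$. The tuple $\Gamma$ is commuting, and it is tempered since $e^{i\xi\cdot\Gamma}R=e^{-i\xi\cdot\bfS}Re^{i\xi\cdot\bfJ}$. It thus has a $C^r$ functional calculus for some $r$. Since $(\Gamma_jR)Y=\delta_j(RY)$, the closed subspace $\mathcal Z=\{R:RY=0\}$ is invariant under $\Gamma$ and contains $\Gamma_iR_j-\Gamma_jR_i$ for all $i,j$.

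Put $\ell=r+4$. For $|\gamma|\ge\ell-1$, the function $f_\gamma(u)=u^\gamma/|u|^2$ is of class $C^r$. For $|\gamma|\ge\ell$ define
\[
R^{(\gamma)}=f_\gamma(\Gamma)\sum_{i}\Gamma_iR_i.
\]
Then $\Gamma_jR^{(\gamma)}=R^{(\gamma+\epsilon_j)}$, where $\epsilon_j$ is the $j$th unit multiindex. If $\gamma=\beta+\epsilon_j$, then modulo $\mathcal Z$,
\[
R^{(\gamma)}=f_\beta(\Gamma)\sum_i\Gamma_i\Gamma_jR_i\equiv f_\beta(\Gamma)\sum_i\Gamma_i^2R_j=\Gamma^\beta R_j.
\]
Hence $R^{(\gamma)}Y=\delta^\gamma V$.

Let $\calM'=\big(\bigoplus_{|\gamma|<\ell}\calK\big)\oplus\calM$. Given a vector $((k_\gamma),v)\in\calM'$, extend the family $(k_\gamma)$ to all multiindices by putting $k_\gamma=R^{(\gamma)}v$ for $|\gamma|\ge\ell$. Define
\[
J_j'\big((k_\gamma),v\big)=\big((S_jk_\gamma+k_{\gamma+\epsilon_j}),J_jv\big).
\]
Since $R^{(\gamma)}J_j=S_jR^{(\gamma)}+R^{(\gamma+\epsilon_j)}$, the same formula describes the extended family of the image for every $\gamma$. It follows that the operators $J_j'$ commute. If the summands are ordered by increasing $|\gamma|$, with $\calM$ last, then $\bfJ'$ is triangular over $E$. The operator
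\[
Y'F=\big(((\delta^\gamma V)F)_{|\gamma|<\ell},\,YF\big)
\]
intertwines $\bfX$ with $\bfJ'$. Finally, $\delta^\gamma V$ factors through $Y$ when $\gamma\ne0$, which gives the norm equivalence.
\end{proof}

A \emph{chain} for $\bfX$ consists of bounded operators $V_i:\calF\to\calK_i$, $1\le i\le k$, and commuting self-adjoint $n$-tuples $\bfS^{(i)}$ on $\calK_i$, such that
\[
\|(V_iX_j-S^{(i)}_jV_i)F\|\lesssim\sum_{l>i}\|V_lF\|\qquad\text{for all }i,j.
\]

\begin{proposition}\label{P:chain}
Let $\bfX$ be tempered and let $V_1,\ldots,V_k$ be a chain. Suppose that $V_if(\bfX)=0$ for all $i$ and all $f\in C_c^\infty(\R^n\setminus E)$. Then there is an admissible $Y$ with $\|YF\|\asymp\sum_i\|V_iF\|$. Its length is bounded in terms of $n$ and $k$.
\end{proposition}

\begin{proof}
We use induction on $k$. Let $Y$ be the admissible operator obtained for $V_2,\ldots,V_k$, with $Y=0$ if $k=1$. Write $V=V_1$, $\bfS=\bfS^{(1)}$ and $\delta_jV=R_jY$. We need to move the spectrum of $\bfS$ into $E$. Duhamel's formula gives
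\[
Ve^{i\xi\cdot\bfX}-e^{i\xi\cdot\bfS}V=i\int_0^1e^{i(1-s)\xi\cdot\bfS}\Big(\sum_j\xi_jR_j\Big)e^{is\xi\cdot\bfJ}\,Y\,ds.
\]
Integrating against $\hat f$, we find an integer $r$, depending only on $n$ and the length of $Y$, such that
\[
\|f(\bfS)VF\|\lesssim\|f\|_{C^r}\|YF\|
\]
for all $f\in C_c^\infty(\R^n\setminus E)$ supported in a fixed large ball. For each $l\ge0$ there is such an $f$ with $\|f\|_{C^r}\lesssim2^{lr}$ that equals $1$ on $\{u\in\sigma(\bfS):\dist(u,E)\ge2^{-l}\}$. Let $D$ be the function $\dist(\cdot,E)$ of $\bfS$. Summing over the dyadic shells around $E$ gives
\[
\|D^{r+1}VF\|\lesssim\sum_{l\ge0}2^{-l(r+1)}2^{lr}\|YF\|\lesssim\|YF\|.
\]
Let $\pi:\R^n\to E$ be a Borel nearest point map and put $\bfS'=\pi(\bfS)$. Then
\[
D^iVX_j-S_j'D^iV=D^i\delta_jV+(S_j-S_j')D^iV,
\]
and the norm of this operator at $F$ is $\lesssim\|YF\|+\|D^{i+1}VF\|$. We can therefore apply Lemma \ref{L:step}, with $\bfS'$ in place of $\bfS$, to $D^rV,D^{r-1}V,\ldots,V$ in turn.
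\end{proof}

We now come to the main source of chains: polynomial families of norms in which $\bfX$ becomes self-adjoint at infinity.

\begin{proposition}\label{P:poly}
Let $A(\tau)$ be a $\calB(\calF)$-valued polynomial of degree at most $2M$ that is positive on $\R$, and put $\|F\|_\tau=\inner{A(\tau)F}{F}^{1/2}$. Suppose that, for some $a>0$ and all real $\tau$,
\begin{enumerate}[(a)]
\item $\|F\|\lesssim\|F\|_\tau$;
\item $\|F\|_s\lesssim\|F\|_\tau$ for real $s$ with $|s|\le1+|\tau|$;
\item $\|e^{i\xi\cdot\bfX}F\|_\tau\le\big(1+|\xi|/(1+\tau^2)\big)^a\,\|F\|_\tau$ for $\xi\in\R^n$.
\end{enumerate}
Let $1\le q\le M$ be an integer. Then there is a chain $(V_i)$ with at most $2M$ members that annihilates every $F$ with $\|F\|_t=o(t^q)$ as $t\to\infty$, and that satisfies
\begin{equation}\label{E:lower}
\|F\|_t\lesssim t^{q-1}\|F\|+t^M\sum_i\|V_iF\|\qquad(t\ge1).
\end{equation}
\end{proposition}

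\begin{proof}
\emph{Step 1: factorization.} Put $\zeta=(\tau-i)/(\tau+i)$. On the unit circle, $|1-\zeta|^{2M}A(\tau)$ is a positive trigonometric polynomial of degree at most $M$. By the operator Fej\'er--Riesz theorem \cite{Ros}, it equals $Q_0(\zeta)^*Q_0(\zeta)$ for a polynomial $Q_0$ of degree at most $M$ that is outer. This means that $Q_0H^2(\calF)$ is dense in $H^2(\calK)$ for some Hilbert space $\calK$. The function $Q(\tau)=(1-\zeta)^{-M}Q_0(\zeta)$ is a polynomial in $\tau$ of degree at most $M$, and $Q^*Q=A$ on $\R$.

By (a), the map $Q_0f\mapsto(1-\zeta)^Mf$ is bounded. It intertwines the shifts, so it is multiplication by a bounded analytic function, which is a left inverse of $Q$. Since $Q_0(\zeta)$ has dense range for $|\zeta|<1$, the operator $Q(\tau):\calF\to\calK$ is invertible, with uniformly bounded inverse, for $\im\tau>0$. By continuity this also holds for real $\tau$.

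All norms on the polynomials of degree at most $M$ are equivalent, so (b) gives
\[
\|F\|_\tau\asymp\sum_{k=0}^M(1+|\tau|)^k\|P_kF\|,\qquad\text{where}\quad P(t):=Q(it)=\sum_{k=0}^Mt^kP_k.
\]
Fix $t\ge1$. For real $\tau\ne0$ we obtain $\|Q(t)Q(\tau)^{-1}\|\lesssim(1+t/|\tau|)^M$. The bounded analytic function $\big(\tau/(\tau+it)\big)^MQ(t)Q(\tau)^{-1}$ is therefore bounded on $\R$, and hence on the upper half-plane, by a constant independent of $t$. Evaluating it at $\tau=it$ yields
\begin{equation}\label{E:P}
\|P(t)F\|\asymp\|F\|_t\asymp\sum_kt^k\|P_kF\|\qquad(t\ge1).
\end{equation}

\emph{Step 2: a self-adjoint tuple at infinity.} Put $\bfW(\tau)=Q(\tau)\bfX Q(\tau)^{-1}$. For real $\tau$, condition (c) shows that $\bfW(\tau)$ is tempered uniformly in $\tau$. These tuples are all similar to $\bfX$, so $W_j(\tau)=f_j(\bfW(\tau))$ for a test function $f_j$ independent of $\tau$. Thus $W_j$ is bounded on $\R$. It has polynomial growth, so it is bounded on the upper half-plane by the Phragm\'en--Lindel\"of theorem.

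Differentiating (c) at $\xi=0$ gives $\|\im W_j(\tau)\|\le a/(1+\tau^2)$ on $\R$. By the Schwarz integral formula,
\[
W_j(\tau)=S_j+\frac1\pi\int_\R\frac{\im W_j(s)}{s-\tau}\,ds\qquad(\im\tau>0)
\]
for a self-adjoint operator $S_j$. In particular,
\begin{equation}\label{E:W}
\|W_j(it)-S_j\|\lesssim1/t\qquad(t\ge1).
\end{equation}
The operators $S_j$ commute, being norm limits of commuting operators. From now on $\delta$ denotes any of the maps $\delta_j$ formed with $\bfS$, or with a direct sum of copies of $\bfS$.

Say that an operator $Y$ on $\calF$ has \emph{level} $\theta$ if $\|YF\|\lesssim s^{-\theta}\|F\|_s$ for all $s\ge1$. By \eqref{E:P}, $P_k$ has level $k$. We have $\delta_jP(t)=(W_j(it)-S_j)P(t)$, so $\|\sum_kt^k(\delta P_k)F\|\lesssim s^{-1}\|F\|_s$ for $s\le t\le2s$. Estimating the coefficients of this polynomial shows that $\delta P_k$ has level $k+1$.

\emph{Step 3: intermediate operators.} We use a dyadic decomposition in the spirit of real interpolation. The operators $C_t=P(t)P(2t)^{-1}$, $t\ge1$, are uniformly bounded by \eqref{E:P}. They satisfy $C_tW_j(2it)=W_j(it)C_t$, so $\|C_tS_j-S_jC_t\|\lesssim1/t$ by \eqref{E:W}. Put $G_l(t)=t^l(I-2^lC_t)P_l$. Since $\sum_lG_l(t)=P(t)-C_tP(2t)=0$, we may define
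\[
D_k(t)=\sum_{l\le k}G_l(t)=-\sum_{l>k}G_l(t)\qquad(0\le k\le M).
\]
Let $\theta_k=k+1/(k+2)$, so that $k<\theta_k<k+1$ and $\theta_k+1>\theta_{k+1}$. Define $Z_k:\calF\to\ell^2(\calK)$ by
\[
Z_kF=\big(t^{-\theta_k}D_k(t)F\big)_{t=1,2,4,\ldots}.
\]
This operator is bounded because $\|D_k(t)\|\lesssim t^k$, and $Z_M=0$. We claim that
\begin{equation}\label{E:dom}
\|YF\|\lesssim\|Z_kF\|+\sum_{l>k}\|P_lF\|\quad\text{if $Y$ has level $\theta>\theta_k$.}
\end{equation}
Indeed, let $R(t)=P(t)^{-1}\sum_{l\le k}t^lP_l$. Then $\|YR(t)F\|\lesssim t^{k-\theta}\|F\|\to0$, so
\[
YF=Y(I-R(1))F+\sum_{t=1,2,4,\ldots}Y\big(R(t)-R(2t)\big)F.
\]
Here $I-R(1)=P(1)^{-1}\sum_{l>k}P_l$. Also $P(t)(R(t)-R(2t))=D_k(t)$, so the term with index $t$ has norm $\lesssim t^{-\theta}\|D_k(t)F\|$. The Cauchy--Schwarz inequality gives \eqref{E:dom}.

\emph{Step 4: the chain.} We show that
\[
P_q,\ Z_q,\ P_{q+1},\ Z_{q+1},\ \ldots,\ Z_{M-1},\ P_M
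\]
is a chain. The required bound for $\delta P_k$ follows from \eqref{E:dom}, since $k+1>\theta_k$. For $Z_k$, write $\delta_jG_l=G_l'+G_l''$, where
\[
G_l'(t)=t^l(I-2^lC_t)\delta_jP_l,\qquad G_l''(t)=-(2t)^l(C_tS_j-S_jC_t)P_l.
\]
For all $s,t\ge1$,
\[
\|G_l'(t)F\|\lesssim s^{-1}(t/s)^l\|F\|_s,\qquad\|G_l''(t)F\|\lesssim s^{-1}(t/s)^{l-1}\|F\|_s.
\]
The operator $Y(t)=\delta_jD_k(t)+G_{k+1}''(t)$ has the two expressions
\[
Y(t)=\sum_{l\le k}G_l'(t)+\sum_{l\le k+1}G_l''(t)=-\sum_{l\ge k+1}G_l'(t)-\sum_{l\ge k+2}G_l''(t).
\]
Using the first for $t\ge s$ and the second for $t\le s$, we get
\[
\|Y(t)F\|\lesssim s^{-1}\min\{(t/s)^k,(t/s)^{k+1}\}\,\|F\|_s.
\]
As $k<\theta_k<k+1$, summation over dyadic $t$ shows that $(t^{-\theta_k}Y(t))_t$ has level $\theta_k+1$. This exceeds $\theta_{k+1}$, so \eqref{E:dom} applies with $k+1$ in place of $k$. The remaining terms satisfy $\|t^{-\theta_k}G_{k+1}''(t)F\|\lesssim t^{k-\theta_k}\|P_{k+1}F\|$, which is square summable over dyadic $t$. Hence
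\[
\|(\delta Z_k)F\|\lesssim\|Z_{k+1}F\|+\sum_{l>k}\|P_lF\|,
\]
as required.

Inequality \eqref{E:lower} follows from \eqref{E:P}. If $\|F\|_t=o(t^q)$, then $P_lF=0$ for $l\ge q$ by \eqref{E:P}, and the second formula for $D_k(t)$ gives $Z_kF=0$ for $k\ge q$.
\end{proof}

\section{Hereditary calculus and triangular extensions}\label{S:her}

Let $\bfT$ be a commuting $d$-tuple on $\calH$ and let $A\in\calB(\calH)$. For an entire function $f=\sum c_{\alpha,\beta}\bfx^\alpha\bfy^\beta$ we use the notation of \cite{Le},
\[
f(A;\bfT)=\sum c_{\alpha,\beta}\bfT^{*\alpha}A\bfT^\beta.
\]
Then $(fg)(A;\bfT)=f(g(A;\bfT);\bfT)$. In particular, the polynomials $f$ with $f(\bfT)=0$ form an ideal $\calJ(\bfT)$. Testing on approximate eigenvectors shows that $f(\bar\lambda,\lambda)=0$ for $\lambda\in\sap(\bfT)$ and $f$ in the radical $\Rad(\calJ(\bfT))$. For a holomorphic function $f(\bfy)$ we put $\bar f(\bfx)=\overline{f(\bar\bfx)}$. For $\nu\in\C^d$ let
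\[
e_\nu(\bfx,\bfy)=\exp(i\nu\cdot\bfx+i\bar\nu\cdot\bfy).
\]
We also write $e_\nu$ for the function $z\mapsto e_\nu(\bar z,z)$. These are the characters of $\C^d=\R^{2d}$.

\begin{lemma}\label{L:gauss}
Let $A\ge0$ and $t>0$, and put $A^\sharp=e^{t\bfx\cdot\bfy}(A;\bfT)$. Then
\[
K(\nu,\mu)=e^{\nu\cdot\bar\mu/t}\,e_{\nu-\mu}(A^\sharp;\bfT)
\]
is a positive definite kernel on $\C^d$. Moreover, $\|e_\nu(A^\sharp;\bfT)\|\le e^{|\nu|^2/2t}\|A^\sharp\|$.
\end{lemma}

\begin{proof}
We have
\[
e^{\nu\cdot\bar\mu/t}\,e_{\nu-\mu}\,e^{t\bfx\cdot\bfy}=e^{-i\mu\cdot\bfx}\exp\big(t(\bfx-i\bar\mu/t)\cdot(\bfy+i\nu/t)\big)\,e^{i\bar\nu\cdot\bfy}.
\]
With $f_{\alpha,\nu}(\bfy)=(\bfy+i\nu/t)^\alpha e^{i\bar\nu\cdot\bfy}$, it follows that
\[
K(\nu,\mu)=\sum_\alpha\frac{t^{|\alpha|}}{\alpha!}f_{\alpha,\mu}(\bfT)^*Af_{\alpha,\nu}(\bfT).
\]
This proves the first assertion. The second is the Cauchy--Schwarz inequality $\|K(\nu,0)\|^2\le\|K(\nu,\nu)\|\,\|K(0,0)\|$.
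\end{proof}

Both theorems of the introduction follow from the next result.

\begin{theorem}\label{T:general}
Let $A_t$, $t\ge1$, be positive operators, let $B_0,\ldots,B_{m-1}$ be self-adjoint operators, and let $\kappa\ge0$ be an integer. Put $A_t^\sharp=e^{t\bfx\cdot\bfy}(A_t;\bfT)$ and $B(t)=\sum_jt^jB_j$. Suppose that
\begin{enumerate}[(i)]
\item $\|e_\nu(B_j;\bfT)\|\lesssim(1+|\nu|)^\kappa$ for all $\nu$ and $j$;
\item $\|e_\nu(A_t^\sharp-B(t);\bfT)\|\lesssim t^{-1}(1+|\nu|)^\kappa$ for $|\nu|\le2\sqrt t$;
\item $\|h\|^2\lesssim\sum_j|\inner{B_jh}{h}|$ for $h\in\calH$.
\end{enumerate}
Let $p$ be a polynomial with $p(B_j;\bfT)=0$ for all $j$. Then $\bfT$ is the restriction of a tuple that is triangular over
\[
E=\{\lambda\in\sigma(\bfT):p(\bar\lambda,\lambda)=0\}.
\]
The length is bounded in terms of $m$, $d$ and $\kappa$.
\end{theorem}

\begin{proof}
\emph{Step 1: distributions.} The function $e_\nu(B_j;\bfT)=e^{i\nu\cdot\bfT^*}B_je^{i\bar\nu\cdot\bfT}$ extends to an entire function of exponential type in $(\re\nu,\im\nu)$. By (i) and the Paley--Wiener--Schwartz theorem, there is a compactly supported $\calB(\calH)$-valued distribution $\omega_j$ on $\C^d$ with $\omega_j(e_\nu)=e_\nu(B_j;\bfT)$. It satisfies $\omega_j(\bar\varphi)=\omega_j(\varphi)^*$. Differentiation in $\nu$ and $\bar\nu$ gives
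\begin{equation}\label{E:omega}
\omega_j\big(f(\bar z,z)e_\nu\big)=(fe_\nu)(B_j;\bfT)
\end{equation}
for every polynomial $f$. Hence $p(\bar z,z)\omega_j=0$ and $\omega_j(z_k\varphi)=\omega_j(\varphi)T_k$.

We claim that $\omega_j$ is supported in $E$. By means of the Fourier integral, the map $\varphi\otimes R\mapsto\omega_j(\varphi)R$ extends continuously to $\calB(\calH)$-valued test functions. It annihilates those of the form $(T_k-z_k)R(z)$. Near a point outside $\sigma(\bfT)$ the row operator $\bfT-z$ is onto, so $I=\sum_k(T_k-z_k)R_k(z)$ with smooth $R_k$. Thus $\omega_j$ vanishes near that point, and the claim follows.

\emph{Step 2: positive forms.} Fix an open ball $O\supset\sigma(\bfT)$ and put $r=\kappa+2m+d+1$. Let $\calF$ be the Sobolev space of $\calH$-valued functions on $O$ with norm
\[
\|F\|^2=\sum_{|\gamma|\le r}\int_O\|\partial^\gamma F\|^2,
\]
where the derivatives are taken in the $2d$ real coordinates. The algebraic tensor product $\calD=C^\infty(\overline O)\otimes\calH$ is dense in $\calF$. Define Hermitian forms on $\calD$ by $\omega_j[\varphi\otimes h,\psi\otimes h']=\inner{\omega_j(\varphi\bar\psi)h}{h'}$, and put
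\[
\Phi_t(F)=\sum_{j<m}\ \sum_{|\alpha|\le j}\frac{t^{j-|\alpha|}}{\alpha!}\,\omega_j[\bar\partial^\alpha F,\bar\partial^\alpha F].
\]
Using a Sobolev extension operator, we can write $F=\int e_\nu\otimes\hat F(\nu)\,d\nu$ on $O$, with
\[
\int(1+|\nu|)^{\kappa+2m}\|\hat F(\nu)\|\,d\nu\lesssim\|F\|.
\]
Since $\bar\partial^\alpha e_\nu=(i\nu)^\alpha e_\nu$, we have $\Phi_t(F)=\iint\inner{K_t^0(\nu,\mu)\hat F(\nu)}{\hat F(\mu)}\,d\nu\,d\mu$, where
\[
K_t^0(\nu,\mu)=\sum_{j<m}t^je_{\nu-\mu}(B_j;\bfT)\sum_{k\le j}\frac{(\nu\cdot\bar\mu/t)^k}{k!}.
\]
By (i), $\Phi_t$ extends to a bounded form on $\calF$.

Let $\chi_t$ be the indicator function of $\{|\nu|\le\sqrt t\}$. By Lemma \ref{L:gauss}, the kernel
\[
K_t(\nu,\mu)=\chi_t(\nu)\chi_t(\mu)\,e^{\nu\cdot\bar\mu/t}\,e_{\nu-\mu}(A_t^\sharp;\bfT)
\]
is positive definite. We have
\[
\Big|\chi_t(\nu)\chi_t(\mu)e^{\nu\cdot\bar\mu/t}-\sum_{k\le j}\frac{(\nu\cdot\bar\mu/t)^k}{k!}\Big|\le e\,\Big(\frac{|\nu|^2+|\mu|^2}{t}\Big)^{j+1}.
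\]
This is Taylor's estimate if $\chi_t(\nu)\chi_t(\mu)=1$, and otherwise it holds because $|\nu|^2+|\mu|^2>t$. Together with (i) and (ii), it gives
\[
\|K_t(\nu,\mu)-K_t^0(\nu,\mu)\|\lesssim t^{-1}(1+|\nu|)^{\kappa+2m}(1+|\mu|)^{\kappa+2m}.
\]
Consequently there is a constant $C_0$ such that
\begin{equation}\label{E:Psi}
\Psi_t(F):=t\,\Phi_t(F)+C_0\|F\|^2\ge\|F\|^2\qquad(t\ge1).
\end{equation}

\emph{Step 3: a polynomial family of norms.} Let $\bfX$ be the $2d$-tuple of multiplications by $\re z_1,\ldots,\re z_d,\im z_1,\ldots,\im z_d$ on $\calF$. Then $e^{i\xi\cdot\bfX}$ is multiplication by some $e_\mu$ with $|\mu|=|\xi|/2$, and $\bfX$ is tempered. By Leibniz's rule and the identity $|e_\nu|=1$, the quantity $\Psi_t(e_\nu F)$ is a polynomial of degree at most $m$ in $t$ and at most $2r$ in $(\nu,\bar\nu)$. Put $q=2r+1$ and $a=r+d+1$, and define
\[
\Theta_s(F)=\int_{\C^d}\frac{\Psi_{s^q}(e_{s\nu}F)}{(1+|\nu|)^{2a}}\,d\nu,\qquad
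\|F\|_\tau^2=\int_1^2\Theta_{u(1+\tau^2)}(F)\,du.
\]
The form $\Theta_s$ is a polynomial in $s$ of degree at most $M=qm+2r$, with bounded coefficients. Hence $\|F\|_\tau^2=\inner{A(\tau)F}{F}$ for an operator polynomial $A$ of degree at most $2M$.

We check the hypotheses of Proposition \ref{P:poly}, using the equivalence of norms on polynomials of bounded degree. Applied to the non-negative polynomial $\nu\mapsto\Psi_{s^q}(e_{s\nu}F)$, it gives
\begin{equation}\label{E:Theta}
\Psi_{s^q}(F)\lesssim\Theta_s(F)\qquad(s\ge1).
\end{equation}
Thus (a) follows from \eqref{E:Psi}. Applied to $u\mapsto\Theta_{u(1+\tau^2)}(F)$, it bounds the maximum of this polynomial on $[0,6]$ by a multiple of its integral over $[1,2]$. This gives (b). Finally, a translation in $\nu$ shows that $\Theta_s(e_\mu F)\le(1+|\mu|/s)^{2a}\Theta_s(F)$ for $s\ge1$, which gives (c). Let $(V_i)$ be the chain that Proposition \ref{P:poly} provides for our $q$.

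\emph{Step 4: the extension.} Let $F'\in\calD$, and let $F$ be either $(z_k-T_k)F'$ or $\varphi F'$ with $\varphi\in C_c^\infty(\C^d\setminus E)$. By Step 1, $\Phi_t(e_\nu F)=0$ for all $t$ and $\nu$. Therefore $\Theta_s(F)=O(s^{2r})$ and $\|F\|_t=O(t^{2r})=o(t^q)$, so the chain annihilates $F$.

Proposition \ref{P:chain} now gives an operator $Y$ with $\|YF\|\asymp\sum\|V_iF\|$ on $\calF$ that intertwines $\bfX$ with a $2d$-tuple $\bfJ'$, triangular over $E\subset\R^{2d}$. The operators $J_k=J_k'+iJ_{d+k}'$ form a $d$-tuple that is triangular over $E\subset\C^d$. Put $Vh=Y(1\otimes h)$. Since $Y$ annihilates $(z_k-T_k)(1\otimes h)$, we have
\[
J_kVh=Y(z_k\otimes h)=VT_kh.
\]

It remains to show that $V$ is bounded below. For $s\ge1$, the function
\[
u\mapsto\Psi_{(us)^q}(1\otimes h)=C_0\|1\otimes h\|^2+\sum_j(us)^{q(j+1)}\inner{B_jh}{h}
\]
is a polynomial of bounded degree that is non-negative on $[1,2]$. Its integral over $[1,2]$ therefore dominates the modulus of each coefficient. Taking $s=1+t^2$ and using \eqref{E:Theta} and (iii), we get $t^q\|h\|\lesssim\|1\otimes h\|_t$. By \eqref{E:lower},
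\[
t^q\|h\|\lesssim t^{q-1}\|h\|+t^M\|Vh\|.
\]
Fixing $t$ large shows that $V$ is bounded below, and Lemma \ref{L:similar} completes the proof.
\end{proof}

\begin{remark}\label{R:peak}
To identify the spectrum of the diagonal we use two observations. First, if $\bfT$ is a restriction of a triangular tuple $\bfJ=\bfU+\bfN$, then $\sap(\bfT)\subseteq\sap(\bfJ)\subseteq\sigma(\bfU)$. Second, let $\lambda\in\sigma(\bfT)$, and suppose that some $f$ holomorphic near $\sigma(\bfT)$ satisfies $\re f<\re f(\lambda)$ on $\sap(\bfT)\setminus\{\lambda\}$. Then $\lambda\in\sap(\bfT)$. Indeed, by the spectral mapping theorems (see \cite{Muller}), $f(\lambda)\in\sigma(f(\bfT))$, and the real part attains its maximum over this set at a point of $\sap(f(\bfT))=f(\sap(\bfT))$.
\end{remark}

Our first application is a counterpart of the main theorem of \cite{Le} for operators that need not be algebraic.

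\begin{theorem}\label{T:squares}
Let $f_0,f_1,\ldots,f_l$ be polynomials in $\bfy$, and let
\[
g(\bfx,\bfy)=\bfx\cdot\bfy+\bar f_0(\bfx)+f_0(\bfy)+\sum_{i=1}^l\bar f_i(\bfx)f_i(\bfy).
\]
Every hereditary root $\bfT$ of $g^m$ is the restriction of a triangular tuple $\bfU+\bfN$, of length bounded in terms of $m$ and $d$, such that
\[
\sigma(\bfU)=\sap(\bfT)\qquad\text{and}\qquad\calJ(\bfU)=\Rad(\calJ(\bfT)).
\]
\end{theorem}

\begin{proof}
Put $A_t=e^{t(g-\bfx\cdot\bfy)}(\bfT)$ and $B_j=g^j(\bfT)/j!$. Expanding $\exp(t\sum_{i\ge1}\bar f_if_i)$ shows that $A_t$ is a sum of operators of the form $R^*R$, so $A_t\ge0$. Since $g^m(\bfT)=0$, we have $A_t^\sharp=e^{tg}(\bfT)=B(t)$. Hence condition (ii) of Theorem \ref{T:general} holds, and (iii) holds because $B_0=I$.

Let $s=1+|\nu|^2$. For $s\le t\le2s$, Lemma \ref{L:gauss} gives
\[
\Big\|\sum_jt^je_\nu(B_j;\bfT)\Big\|\lesssim\|B(t)\|\lesssim s^{m-1}.
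\]
Estimating the coefficients, we obtain (i) with $\kappa=2m-2$. Theorem \ref{T:general}, with $p=g^m$, gives a triangular extension over $E=\{\lambda\in\sigma(\bfT):g(\bar\lambda,\lambda)=0\}$.

For $\lambda\in E$ and $z\in\sap(\bfT)$ we have
\[
2\re g(\bar\lambda,z)=-|z-\lambda|^2-\sum_{i\ge1}|f_i(z)-f_i(\lambda)|^2.
\]
By Remark \ref{R:peak}, $\sigma(\bfU)=E=\sap(\bfT)$.

Since $\bfU$ is normal, $\calJ(\bfU)$ consists of the polynomials $f$ with $f(\bar z,z)=0$ on $E$. It therefore contains $\Rad(\calJ(\bfT))$. Conversely, let $f$ be such a polynomial and let $k$ exceed the order of $\omega_0$. Then $f(\bar z,z)^k$ vanishes on the support of $\omega_0$ together with its derivatives up to that order. By \eqref{E:omega}, $f^k(\bfT)=\omega_0(f(\bar z,z)^k)=0$.
\end{proof}

\begin{poThmOne}
Apply Theorem \ref{T:squares} with $g=\bfx\cdot\bfy-1$. Then $g\in\calJ(\bfU)$, which says that the normal tuple $\bfU$ is a spherical unitary.
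\end{poThmOne}

\begin{example}\label{Ex:toral}
Let $T_1,\ldots,T_d$ be commuting $m$-isometries; this includes the toral $m$-isometric tuples considered in \cite{Le}. The radical of $\calJ(\bfT)$ contains each $x_jy_j-1$, and hence $\bfx\cdot\bfy-d$. By Theorem \ref{T:squares}, $\bfT$ has a triangular extension whose diagonal consists of commuting unitaries.

Next, let $T_1,\ldots,T_d$ be commuting $m$-symmetric operators, meaning that $(x_j-y_j)^m\in\calJ(\bfT)$ for each $j$. The radical contains $-\frac12\sum(x_j-y_j)^2$, which has the required form with $f_0=-\frac12\sum y_j^2$. So $\bfT$ has a triangular extension whose diagonal consists of commuting self-adjoint operators.
\end{example}

\begin{example}
Let $\bfT$ be $m$-isometric and let $f(\bfy)$ be a polynomial that vanishes on $\sap(\bfT)$. By Theorem \ref{T:squares}, $f(\bfT)$ is nilpotent. In particular, an $m$-isometric tuple with finite approximate point spectrum consists of algebraic operators, so the decomposition in \cite{Le} applies to it.
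\end{example}

\section{On strictly pseudoconvex boundaries}\label{S:psc}

For algebraic tuples no hypothesis on the polynomial is needed. The following example shows that this changes for general tuples.

\begin{example}\label{Ex:hyperboloid}
Let $R$ be any bounded operator on a Hilbert space $\calK$. Put $A_0=I$ and $A_{k+1}=A_k+R^*A_kR$. By induction, $R^*A_kR\le\|R\|^2A_k$. Let $\calH$ be the orthogonal sum over $k\ge0$ of copies of $\calK$ with the inner products $\inner{A_k\,\cdot}{\cdot}$. Let $T_1$ act as $R$ on each summand, and let $T_2$ move each summand to the next. These operators are bounded, they commute, and
\[
T_2^*T_2=I+T_1^*T_1.
\]
If $R$ is the backward shift, then $T_1$ has a non-zero holomorphic family of eigenvectors on the unit disk. A block triangular operator with normal diagonal has no such family, so $\bfT$ has no triangular extension. Here the hypersurface $|z_2|^2=1+|z_1|^2$ is strictly pseudoconvex, but the spectrum of $\bfT$ meets its pseudoconcave side.
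\end{example}

We now need the hereditary calculus for functions that are not entire. Let $G$ be a pseudoconvex open neighborhood of $\sigma(\bfT)$, and put $\calG=\{(\bar w,z):w,z\in G\}$. The space $\calO(\calG)$ of holomorphic functions is the completed tensor product of the corresponding spaces for the two factors. Taylor's functional calculus therefore defines $f(A;\bfT)$ for $f\in\calO(\calG)$. The rule $(fg)(A;\bfT)=f(g(A;\bfT);\bfT)$ remains valid, and
\begin{equation}\label{E:cont}
\|f(A;\bfT)\|\lesssim\|A\|\sup_{\calG_0}|f|
\end{equation}
for some compact set $\calG_0\subset\calG$.

We use Cartan's Theorem B, Hefer's lemma, the weighted $L^2$ estimate for $\bar\partial$, and the existence of peak functions; see \cite{Hormander,Range}. The first step below is the usual construction of peak sections, as in the theory of Bergman kernel asymptotics.

\begin{poThmTwo}
We verify the hypotheses of Theorem \ref{T:general}. Put $\Delta=\{(\bar z,z):z\in\partial\Omega\}$. The letter $c$ denotes positive constants that may change from line to line.

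\emph{Step 1: positive kernels.} For a large constant $C_1$, the function $p+C_1p^2$, evaluated at $(\bar z,z)$, is strictly plurisubharmonic near $\partial\Omega$. It can be modified inside $\Omega$ to a smooth defining function that is strictly plurisubharmonic near $\overline\Omega$. Multiplying by a large constant $C_2$, we obtain a polynomial $\rho=C_2(p+C_1p^2)$ and a smooth function $\tilde\rho$ with the following properties:
\begin{itemize}
\item $\tilde\rho\le0$ on $\overline\Omega$, and $\tilde\rho(z)=\rho(\bar z,z)$ near $\partial\Omega$;
\item $\tilde\phi=\tilde\rho-|z|^2$ is strictly plurisubharmonic on a bounded pseudoconvex neighborhood $G_1$ of $\overline\Omega$.
\end{itemize}
Put $\phi=\rho-\bfx\cdot\bfy$. For $z$ and $w$ close to each other and to $\partial\Omega$, Taylor's formula gives
\begin{equation}\label{E:levi}
2\re\phi(\bar w,z)\le\tilde\phi(z)+\tilde\phi(w)-c|z-w|^2.
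\end{equation}
The same inequality holds for $\rho$ and $\tilde\rho$.

Let $\eta$ be a cut-off function that equals $1$ near $0$ and has small support, and let $\Sigma$ be a thin compact neighborhood of $\partial\Omega$. For $\zeta\in\Sigma$ put
\[
v_{t,\zeta}(z)=\eta(z-\zeta)\exp\big(t\phi(\bar\zeta,z)-t\tilde\phi(\zeta)/2\big).
\]
By \eqref{E:levi}, $|v_{t,\zeta}|\lesssim e^{t\tilde\phi/2}$ and $|\bar\partial v_{t,\zeta}|\lesssim e^{t\tilde\phi/2-ct}$. Let $u_{t,\zeta}$ be the orthogonal projection of $v_{t,\zeta}$ onto the holomorphic functions in $L^2(G_1,e^{-t\tilde\phi})$. H\"ormander's estimate, followed by interior estimates on balls of radius comparable to $1/t$, gives $|u_{t,\zeta}-v_{t,\zeta}|\lesssim e^{t\tilde\phi/2-ct}$ on a fixed neighborhood of $\overline\Omega$. Define
\[
k_t(\bfx,\bfy)=t^d\int_\Sigma\bar u_{t,\zeta}(\bfx)\,u_{t,\zeta}(\bfy)\,d\zeta,\qquad g_t=e^{t\bfx\cdot\bfy}k_t.
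\]
Then $A_t=k_t(\bfT)$ is positive and $A_t^\sharp=g_t(\bfT)$. For $z$ and $w$ near $\overline\Omega$,
\begin{equation}\label{E:off}
|g_t(\bar w,z)|\lesssim t^d\exp\Big(\frac t2\big(\tilde\rho(z)+\tilde\rho(w)-|z-w|^2\big)\Big).
\end{equation}

Let $(\bfx,\bfy)$ be sufficiently close to a point $(\bar z_0,z_0)\in\Delta$. Up to an error $O(|e^{t\phi(\bfx,\bfy)}|e^{-ct})$, the value $k_t(\bfx,\bfy)$ equals
\[
t^d\int_{|\zeta-z_0|<\varepsilon}\exp\Big(t\big[\phi(\bfx,\zeta)+\phi(\bar\zeta,\bfy)-\phi(\bar\zeta,\zeta)\big]\Big)\,d\zeta
\]
for a small fixed $\varepsilon>0$. With $\bar\zeta$ and $\zeta$ regarded as independent variables, the phase has a non-degenerate critical point at $(\bar\zeta,\zeta)=(\bfx,\bfy)$, with critical value $\phi(\bfx,\bfy)$. When $(\bfx,\bfy)=(\bar z_0,z_0)$, this point lies in the domain of integration and is a strict maximum of the phase there, by \eqref{E:levi}. The saddle point method with holomorphic parameters \cite[Section 2]{Sj} and the compactness of $\Delta$ therefore give
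\begin{equation}\label{E:saddle}
g_t=e^{t\rho}a_t,\qquad a_t\sim\sum_{k\ge0}t^{-k}a^{(k)}\quad(t\to\infty),
\end{equation}
uniformly on a fixed neighborhood of $\Delta$. The functions $a^{(k)}$ are bounded and holomorphic there, and $a^{(0)}$ is bounded away from zero.

\emph{Step 2: localization.} Let $Z$ be the set of zeros $(\bar w,z)$ of $p$ with $w,z\in\overline\Omega$. Inequality \eqref{E:levi} for $\rho$ shows that $Z$ coincides with $\Delta$ near $\Delta$. Hence $Z'=Z\setminus\Delta$ is compact. We have $z\ne w$ on $Z'$, since $p(\bar z,z)\ne0$ in $\Omega$. By \eqref{E:off}, there are disjoint bounded open neighborhoods $W_0$ of $\Delta$ and $W_1$ of $Z'$ such that \eqref{E:saddle} holds on $W_0$ and $|g_t|\lesssim e^{-ct}$ on $W_1$. Choose the pseudoconvex neighborhood $G\subset G_1$ of $\overline\Omega$ so small that all zeros of $p$ in $\calG$ lie in $W_0\cup W_1$.

A bounded holomorphic function $f$ on $W_0\cup W_1$ defines a global section of the sheaf $\calO/p^m\calO$ on $\calG$. By Theorem B, this section is represented by some $\tilde f\in\calO(\calG)$, which is unique modulo $p^m\calO(\calG)$. By the open mapping theorem, we may choose $\tilde f$ with $\sup_{\calG_0}|\tilde f|\lesssim\sup|f|$. Since $p^m(\bfT)=0$, the operator $\tilde f(\bfT)$ depends only on $f$.

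For a bounded holomorphic function $f$ on $W_0$, extend $f$ by zero to $W_1$ and put $\Lambda(f)=\tilde f(\bfT)$. Then $\Lambda(\rho^mf)=0$ and $e_\nu(\Lambda(f);\bfT)=\Lambda(e_\nu f)$. Also $\Lambda(f_1f_2)=\tilde f_1(\Lambda(f_2);\bfT)$, so \eqref{E:cont} gives
\begin{equation}\label{E:module}
\|\Lambda(f_1f_2)\|\lesssim\|\Lambda(f_2)\|\,\sup_{W_0}|f_1|.
\end{equation}

\emph{Step 3: conditions (i) and (ii).} By \eqref{E:saddle}, the function $g_t$ is congruent modulo $\rho^m$ on $W_0$ to
\[
b_t=a_t\sum_{j<m}\frac{(t\rho)^j}{j!}=\sum_{j<m}t^jb^{(j)}+t^{-1}r_t,
\]
where $b^{(j)}$ and $r_t$ are holomorphic and bounded uniformly in $t$. Put $B_j=\Lambda(b^{(j)})$, and note that $p^m(B_j;\bfT)=0$. For $|\nu|\le2\sqrt t$ we have $|e_\nu g_t|\lesssim e^{-ct}$ on $W_1$, and so
\begin{equation}\label{E:local}
e_\nu(A_t^\sharp;\bfT)=\Lambda(e_\nu b_t)+O(e^{-ct}).
\end{equation}
The case $\nu=0$ gives $A_t^\sharp=B(t)+O(1/t)$. Thus the $B_j$ are self-adjoint and $\|A_t^\sharp\|\lesssim t^{m-1}$.

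By Lemma \ref{L:gauss} and \eqref{E:local}, $\|\Lambda(e_\nu b_t)\|\lesssim t^{m-1}$ for $|\nu|\le2\sqrt t$. For $t$ at least some $t_0$, the function $b_t$ has the inverse $a_t^{-1}\sum_{j<m}(-t\rho)^j/j!$ modulo $\rho^m$, and this inverse is $O(t^{m-1})$ on $W_0$. Applying \eqref{E:module} with $t=t_0+|\nu|^2$, we get
\[
\|\Lambda(e_\nu)\|\lesssim(1+|\nu|)^{4m-4}.
\]
Conditions (i) and (ii), with $\kappa=4m-4$, now follow from \eqref{E:module} and \eqref{E:local}.

\emph{Step 4: condition (iii).} Suppose that (iii) fails. Then there are unit vectors $h_k$ with $\inner{B_jh_k}{h_k}\to0$ for all $j$. Let all operators act on an ultrapower $\widehat\calH$ of $\calH$, and consider
\[
\calM=\{h\in\widehat\calH:\inner{B_jh}{h}=0\text{ for all }j\}=\{h\in\widehat\calH:\inner{A_t^\sharp h}{h}\to0\text{ as }t\to\infty\}.
\]
The first description shows that $\calM$ is closed and contains a non-zero vector. The second shows that it is a subspace, because $A_t^\sharp\ge0$. The operator $A_t^\sharp$ is a limit of sums of operators $R^*R$ with $R$ commuting with $\bfT$, so $T_i^*A_t^\sharp T_i\le\|T_i\|^2A_t^\sharp$. Hence $\calM$ is invariant under $\bfT$.

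The restriction of $\bfT$ to $\calM$ has a joint approximate eigenvalue $\lambda$, with approximate unit eigenvectors $h_k'\in\calM$, and $\lambda\in\sap(\bfT)\subseteq\overline\Omega$. By Hefer's lemma, $\inner{f(\bfT)h_k'}{h_k'}\to f(\bar\lambda,\lambda)$ for every $f\in\calO(\calG)$. Taking $f=p^m$ shows that $\lambda\in\partial\Omega$. Taking $f=g_t$ gives
\[
|a_t(\bar\lambda,\lambda)|\le\|A_t^\sharp-B(t)\|\lesssim1/t,
\]
which contradicts $a^{(0)}(\bar\lambda,\lambda)\ne0$. This proves (iii).

Theorem \ref{T:general} now gives a triangular extension over $\sigma(\bfT)\cap\partial\Omega$. Every point of $\partial\Omega$ is a peak point for functions holomorphic near $\overline\Omega$. By Remark \ref{R:peak}, $\sigma(\bfU)=\sap(\bfT)$.
\end{poThmTwo}

\begin{remark}
When $m=1$, the form $\Phi_t(F)=\omega_0[F,F]$ does not depend on $t$, so it is positive by \eqref{E:Psi}. Multiplications by the real coordinates are bounded and self-adjoint for this form. Thus $\bfT$ is subnormal for the equivalent inner product $\inner{B_0\,\cdot}{\cdot}$. In the setting of Theorem \ref{T:domain}, every hereditary root of $p$ itself with spectrum in $\overline\Omega$ is therefore similar to a subnormal tuple. In Theorem \ref{T:sphere} we have $B_0=I$, and we recover Athavale's theorem.

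We have not tried to find the smallest possible length in our theorems, and we do not know whether Theorem \ref{T:domain} holds for weakly pseudoconvex domains.
\end{remark}

\end{document}
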